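\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{TheoremX}{Theorem}
\renewcommand{\theTheoremX}{\Alph{TheoremX}}
\newtheorem{CorollaryX}[TheoremX]{Corollary}
\newtheorem*{Question}{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CK}{\mathcal K}
\newcommand{\CU}{\mathcal U}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Hard Lefschetz beyond the K\"ahler cone]{On the hard Lefschetz
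property for Hamiltonian circle actions beyond the K\"ahler cone}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Karshon asked whether a closed symplectic manifold carrying a
Hamiltonian circle action with isolated fixed points has the hard
Lefschetz property. We show that it does, in all dimensions, whenever
its real equivariant cohomology and the indices of its fixed points are
those of a K\"ahler action. No condition is imposed on the class of the
symplectic form. In particular, the property survives every invariant
symplectic deformation of a K\"ahler form, which is false when the
fixed points are not isolated. We also obtain the Hodge--Riemann
relations for the manifold and for all its symplectic quotients, and
the log-concavity of the Duistermaat--Heckman function.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
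In this paper, we study the hard Lefschetz property for Hamiltonian
circle actions with isolated fixed points. We show that whether all
symplectic quotients have this property is decided by the equivariant
cohomology ring and the indices of the fixed points, and does not
otherwise depend on the symplectic form. This allows us to transfer the
hard Lefschetz theorem from K\"ahler forms to symplectic forms whose
classes lie outside the K\"ahler cone.

A closed symplectic manifold $(M^{2n},\omega)$ has the \emph{hard
Lefschetz property} if multiplication by $[\omega]^{n-k}$ is an
isomorphism $H^k(M;\R)\to H^{2n-k}(M;\R)$ for all $k\leq n$. The
following problem was posed in 2005; see \cite[Problem 4.2]{JHKLM}.

\begin{Question}[Karshon]
Assume that a closed symplectic manifold admits a Hamiltonian circle
action with isolated fixed points. Does it have the hard Lefschetz
property?
\end{Question}

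Such a manifold need not carry a compatible K\"ahler metric,
\cite{To,LP}, so Hodge theory does not apply directly. The answer is
known to be positive for semifree actions, \cite{TW1,Ch1}, for actions
with a self-indexing moment map, \cite{CK1}, and for a class of
six-dimensional GKM manifolds, \cite{CK2}. A positive answer would
imply that the even Betti numbers are unimodal, which has recently been
proved in dimension ten, \cite{Ch3}.

The question is non-trivial even when $\omega$ is obtained from a
K\"ahler form by an invariant deformation. Indeed, Cho constructed in
\cite{Ch2} a path of symplectic forms on a sphere bundle over a complex
surface, all invariant under fiberwise rotation, which starts at a
K\"ahler form and ends at a form without the hard Lefschetz property.
The fixed point set in this example is four-dimensional. Our Theorem
\ref{thm:A} shows that no such example with isolated fixed points
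exists in any dimension.

A related problem is the conjecture of Ginzburg and Knutson that the
Duistermaat--Heckman function is log-concave. It holds for K\"ahler
forms, \cite{Gr}, and for semifree actions with isolated fixed points,
\cite{Ch1}. It is false in general, \cite{Ka,Li}, but the fixed points
in these counterexamples are again not isolated. In Corollary
\ref{cor:B} we prove the conjecture for all actions covered by Theorem
\ref{thm:A}.

We do not answer Karshon's question in full. Our argument needs one
cohomology class for which the quotients are already known to have the
hard Lefschetz property, and we do not know if such a class always
exists.

\subsection{Main results and a discussion}
By an \emph{$S^1$-space} we mean a closed connected symplectic manifold
$(M^{2n},\omega)$ with an effective Hamiltonian circle action whose
fixed point set $F$ is finite. We denote the moment map by $\mu$ and
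the symplectic quotients by $M_t=\mu^{-1}(t)/S^1$, where
$\min\mu<t<\max\mu$. Cohomology is taken with real coefficients. For a
critical value $t$, statements about the cohomology of $M_t$ refer to
intersection cohomology; see Section \ref{sec:background}.

The spaces $M$ and $M_t$ have no odd cohomology. Such a space $X$ of
dimension $2d$, with a class $c\in H^2(X)$, satisfies the
\emph{Hodge--Riemann relations} if for $2j\leq d$
\[
(-1)^j\int_X c^{\,d-2j}a^2>0\quad\text{whenever }
0\neq a\in H^{2j}(X)\text{ and }c^{\,d-2j+1}a=0 .
\]
Unless stated otherwise, $c$ is the symplectic class. By Poincar\'e
duality, these relations imply the hard Lefschetz property.

\subsubsection{Actions of K\"ahler type}
We call two $S^1$-spaces \emph{cohomologically equivalent} if there is
a bijection between their fixed point sets which preserves the Morse
indices of the moment maps and identifies the images of the restriction
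maps $H^*_{S^1}(M)\to H^*_{S^1}(F)$. An $S^1$-space is \emph{K\"ahler}
if it has an invariant compatible complex structure, and \emph{of
K\"ahler type} if it is cohomologically equivalent to a K\"ahler one.
The symplectic classes are not required to correspond.

\begin{TheoremX}
\label{thm:A}
Let $M$ be an $S^1$-space of K\"ahler type. Then $M$ and all its
quotients $M_t$ satisfy the Hodge--Riemann relations, and hence have
the hard Lefschetz property.
\end{TheoremX}

The indices of the fixed points do not change along a path of invariant
symplectic forms. Thus the theorem covers every form connected by such
a path to the form of a K\"ahler $S^1$-space. It also covers semifree
actions, which are cohomologically equivalent to the diagonal action on
$(S^2)^n$ by \cite{TW1}.

\begin{CorollaryX}[Log-concavity]
\label{cor:B}
Let $M$ be an $S^1$-space of K\"ahler type with $n\geq2$. Then the
function $t\mapsto\vol(M_t)^{1/(n-1)}$ is concave on
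$(\min\mu,\max\mu)$. In particular, the Duistermaat--Heckman function
is log-concave.
\end{CorollaryX}

\subsubsection{Independence of the symplectic form}
Theorem \ref{thm:A} is a consequence of the following result, in which
no complex structure is involved.

\begin{TheoremX}
\label{thm:C}
Let $M$ and $M'$ be cohomologically equivalent $S^1$-spaces. Assume
that all quotients of $M'$ have the hard Lefschetz property. Then $M$
and all its quotients satisfy the Hodge--Riemann relations.
\end{TheoremX}

The proof does not use that the class in question is represented by a
symplectic form. The equivariant cohomology and the indices determine a
partial order on $F$. We call a class in $H^2(M)$ \emph{admissible} if
its ``moment map'' on $F$ is strictly increasing for this order; see
Definition \ref{def:cone}. Admissible classes form an open convex cone
containing $[\omega]$. When $M$ is K\"ahler, this cone contains the
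K\"ahler cone.

\begin{CorollaryX}
\label{cor:D}
On an $S^1$-space of K\"ahler type, every admissible class satisfies
the Hodge--Riemann relations.
\end{CorollaryX}

\begin{Remark}
Admissible classes need not be nef. For instance, the torus of the
second Hirzebruch surface contains a circle for which both fixed points
on the $(-2)$-curve have index two. These points are incomparable in
our order. Hence the pull-back of an ample class under the contraction
of the curve is admissible, and so are nearby classes which are
negative on the curve. Thus Corollary \ref{cor:D} is different from the
extension of the Hodge--Riemann relations to certain boundary points of
the ample cone in \cite{dCM}.
\end{Remark}

Let us outline the proof of Theorem \ref{thm:C}. The localization
formula makes sense for every admissible class, and it produces a
one-parameter family of \emph{formal quotients} with Lefschetz forms
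$Q_j(t)$; see Section \ref{sec:formal}. We show that the classes for
which all formal quotients satisfy the Hodge--Riemann relations form an
open and closed subset of the admissible cone. Continuity arguments of
this kind are standard in combinatorial Hodge theory,
\cite{Mc,Ti,AHK}. There, degeneration of the forms is excluded by
writing the class as a positive combination of divisors which satisfy
the relations by induction. No such divisors are available here.

We use the variation in $t$ instead. The Hodge--Riemann relations in
three consecutive degrees give an upper bound on the second derivative
of $\log|\det Q_j(t)|$, and this bound stays finite when $Q_j$
approaches a degenerate form; see Proposition \ref{prop:det}. For $j=0$
this is Graham's argument, \cite{Gr}, and in general it is an
elementary analogue of Griffiths' curvature formula for Hodge bundles,
\cite{Gf}. Suitably normalized, the determinant satisfies the same
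bound across critical levels. Since it is piecewise polynomial of
bounded degree, it cannot acquire a zero in the limit.

\section{Preliminaries}

\subsection{Conventions, notation and basics: equivariant cohomology}
Let $M^{2n}$ be an $S^1$-space, with $S^1=\R/\Z$. For $x\in F$, let
$2\lambda(x)$ be the Morse index of $\mu$ at $x$ and let $e(x)$ be the
product of the weights at $x$. We take the weights at the minimum to be
positive, so that $e(x)$ has sign $(-1)^{\lambda(x)}$.

A class in $H^{2j}_{S^1}(M)$ restricts to $F$ as $fu^j$, where
$f\in\R^F$ and $u$ is the generator of $H^2(BS^1)$. We identify the
class with the function $f$, denote the space of these functions by
$V_j$, and set $V_{-1}=0$. Thus $V_0$ consists of the constants,
$V_iV_j\subset V_{i+j}$, and multiplication by $u$ is the inclusion
$V_j\subset V_{j+1}$. We need the following standard facts; see
\cite{AB,Ki}.

\begin{itemize}
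\item[(E1)] The restriction to $F$ is injective, the odd cohomology
vanishes, $H^{2j}(M)=V_j/V_{j-1}$ and
$\dim V_j=\#\{\lambda\leq j\}$. The function $-\mu|_F$ lies in $V_1$
and represents $[\omega]$.
\item[(E2)] For $f\in V_n$, the sum $\sum_{x\in F}f(x)/e(x)$ is the
integral over $M$ of the class of $f$. In particular, it vanishes for
$f\in V_{n-1}$.
\item[(E3)] For every $x\in F$ there exists $f_x\in V_{\lambda(x)}$
which is equal to $1$ at $x$ and is supported in
$\{x\}\cup\{\mu>\mu(x)\}$.
\end{itemize}

By (E1) and (E3), restriction is an isomorphism from $V_j$ to the space
of functions on $\{\lambda\leq j\}$. Hence there is a unique
$\alpha_x\in V_{\lambda(x)}$ with
\[
\alpha_x(x)=1\quad\text{and}\quad \alpha_x(y)=0\ \text{ for all }
y\neq x\text{ with }\lambda(y)\leq\lambda(x).
\]
Up to normalization, these are the canonical classes of \cite{GT}. The
functions $\alpha_x$ with $\lambda(x)\leq j$ form a basis of $V_j$. Let
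$\prec$ be the transitive closure of the relation ``$y\neq x$ and
$\alpha_x(y)\neq0$'' between $x$ and $y$. Since $x\prec y$ implies
$\lambda(x)<\lambda(y)$, this is a strict partial order on $F$.

\begin{Definition}
\label{def:cone}
A function $w\in V_1$ is \emph{admissible} if $w(x)>w(y)$ whenever
$x\prec y$. We denote the set of admissible functions by $\CK$, and
call a class in $H^2(M)=V_1/V_0$ admissible if it is represented by an
element of $\CK$.
\end{Definition}

The set $\CK$ is an open convex cone invariant under adding constants,
and it contains $-\mu$. Indeed, $\alpha_x$ is obtained from $f_x$ by
subtracting multiples of the functions $f_y$ with
$\lambda(y)\leq\lambda(x)$ and $\mu(y)>\mu(x)$, in the order of
increasing $\mu(y)$. Hence $\alpha_x$ is also supported in
$\{x\}\cup\{\mu>\mu(x)\}$.

We will also use the dual basis. Set
$\langle f,g\rangle=\sum_{x\in F}f(x)g(x)/e(x)$ and define
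$\beta_x\in\R^F$ by $\langle\alpha_y,\beta_x\rangle=\delta_{xy}/e(x)$.
The matrix $\big(\alpha_x(y)\big)$ is unitriangular with respect to
$\prec$, and so is its inverse. Therefore, $\beta_x(x)=1$ and $\beta_x$
is supported in $\{y\mid y\preceq x\}$. By (E1), (E2) and the symmetry
of the Betti numbers, $V_j^\perp=V_{n-1-j}$. It follows that the
functions $\beta_x$ with $\lambda(x)\geq n-j$ form another basis of
$V_j$.

\begin{Remark}
\label{rmk:data}
The order $\prec$ and the cone $\CK$ depend only on $\lambda$ and the
spaces $V_j$. The same is true of the function $e$ up to a positive
factor, since $1/e$ spans the annihilator of the hyperplane $V_{n-1}$.
Hence cohomologically equivalent $S^1$-spaces share all these data.
\end{Remark}

\subsection{Background results on symplectic quotients}
\label{sec:background}
For $\min\mu<t<\max\mu$, set
\[
S_t=\{x\in F\mid\mu(x)<t\}\cup\{x\in F\mid\mu(x)=t,\ 2\lambda(x)>n\}.
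\]
The equivariant class $t-\mu\in V_1$ vanishes at the fixed points on
the level $\mu^{-1}(t)$, and its restriction to this level descends to
the reduced symplectic class $[\omega_t]\in H^2(M_t)$. The next theorem
is due to Kirwan, Kalkman and Tolman--Weitsman for regular $t$, and to
Lerman--Tolman for critical $t$.

\begin{Theorem}[\cite{Ki,Kal,TW2,LT}]
\label{thm:quotient}
The quotient $M_t$ has a small resolution by a closed oriented orbifold
$\widetilde M_t$, equal to $M_t$ when $t$ is regular, so that
$IH^*(M_t)=H^*(\widetilde M_t)$ as modules over $H^*(M_t)$. There is a
surjective ring homomorphism
$\kappa\colon H^*_{S^1}(M)\to H^*(\widetilde M_t)$ such that
\begin{itemize}
\item the kernel of $\kappa$ is spanned by the classes vanishing on
$S_t$ and the classes vanishing on $F\setminus S_t$;
\item $\int_{\widetilde M_t}\kappa(f)=\sum_{x\in S_t}f(x)/e(x)$ for
$f\in V_{n-1}$;
\item $\kappa(t-\mu)$ is the pull-back of $[\omega_t]$.
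\end{itemize}
\end{Theorem}

Complex geometry enters only through the following combination of
classical results.

\begin{Theorem}
\label{thm:kahler}
Every K\"ahler $S^1$-space is cohomologically equivalent to an
$S^1$-space all of whose quotients have the hard Lefschetz property.
\end{Theorem}

\begin{proof}
A compact K\"ahler manifold with a holomorphic vector field whose zero
set is finite and non-empty has $H^{p,q}=0$ for $p\neq q$; see
\cite{CL}. Hence the K\"ahler cone is open in $H^2(M)$, and we may
replace $\omega$ by an invariant K\"ahler form with integral class.
This does not change the indices, which are determined by the complex
structure. Now $M$ is projective, the action extends to a linearized
$\C^*$-action, and we may assume that the critical values of $\mu$ are
integers. For regular $t$, the quotient is a K\"ahler orbifold, and the
hard Lefschetz theorem holds; see \cite{WZ}. For critical $t$, the
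quotient is a projective GIT quotient and $[\omega_t]$ is ample,
\cite{Ki}. Then the hard Lefschetz theorem holds in intersection
cohomology by \cite{BBD}.
\end{proof}

\section{Formal quotients}
\label{sec:formal}
In this section we extend the description of the quotients in Theorem
\ref{thm:quotient} to all admissible classes, and reduce the main
results to a statement in linear algebra. Throughout, $j$ is an integer
with $0\leq2j\leq n-1$, and
\[
m=n-1-2j .
\]

A subset $S\subset F$ is a \emph{cut} if $y\prec x$ and $x\in S$ imply
$y\in S$. For a cut $S$, set
\[
N_j^S=\{f\in V_j\mid f|_S=0\}\oplus\{f\in V_j\mid f|_{F\setminus S}=0\}
\quad\text{and}\quad A_j^S=V_j/N_j^S .
\]
Call a point $x\in F$ \emph{$j$-low} if $\lambda(x)\leq j$,
\emph{$j$-high} if $\lambda(x)\geq n-j$, and \emph{$j$-middle}
otherwise. By triangularity, the first summand of $N_j^S$ has the basis
$\alpha_x$, where $x\notin S$ is $j$-low, and the second has the basis
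$\beta_x$, where $x\in S$ is $j$-high. Therefore,
\[
\dim A_j^S=\sum_{i\leq j}p_i(S),\quad\text{where}\quad
p_i(S)=\#\{x\in S\mid\lambda(x)=i\}-\#\{x\in S\mid\lambda(x)=n-i\}.
\]
For $w\in V_1$, consider the symmetric bilinear form
\[
Q_j^{S,w}(f,g)=\sum_{x\in S}\frac{w(x)^m f(x)g(x)}{e(x)}
\]
on $V_j$, where $w^0=1$. By (E2), it descends to $A_j^S$.
Multiplication by $w$ and the inclusion $V_{j-1}\subset V_j$ induce two
maps $A_{j-1}^S\to A_j^S$, which we write as $a\mapsto wa$ and
$a\mapsto ua$. We omit superscripts when they are clear.

\begin{Definition}
The condition $\HR_j(S,w)$ holds if $Q_j^{S,w}$ is non-degenerate on
$A_j^S$ and has signature $\sigma_j(S)=\sum_{i\leq j}(-1)^ip_i(S)$. The
condition $\HR_{-1}$ is void.
\end{Definition}

For instance, $\HR_j$ always holds for $S=\emptyset$ and $S=F$, since
then all $p_i(S)$ vanish.

\begin{Lemma}
\label{lem:prim}
Assume $\HR_{j-1}(S,w)$, and let $P_j\subset A_j$ be the
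$Q_j$-orthogonal complement of $wA_{j-1}$. Then
$A_j=wA_{j-1}\oplus P_j$, and $\HR_j(S,w)$ holds if and only if
$(-1)^jQ_j$ is positive definite on $P_j$.
\end{Lemma}

\begin{proof}
We have $Q_j(wa,wb)=Q_{j-1}(a,b)$. Thus $wA_{j-1}$ is a non-degenerate
subspace of signature $\sigma_{j-1}(S)$, and $\dim P_j=p_j(S)$.
\end{proof}

Now let $w\in\CK$. Every set $S$ with
$\{w>0\}\subset S\subset\{w\geq0\}$ is a cut. We say that such a set is
\emph{$j$-adapted} to $w$ if it contains all $j$-high zeros of $w$ and
no $j$-low zeros. Two $j$-adapted cuts differ only in $j$-middle zeros
of $w$, and $j$-middle points exist only when $m\geq1$. Hence $A_j^S$,
$\sigma_j(S)$ and $Q_j^{S,w}$ are the same for all $j$-adapted cuts. We
denote this form by $Q_j^w$. Note also that a $j$-adapted cut is
$(j-1)$-adapted.

\begin{Definition}
A function $w\in\CK$ is \emph{$j$-good} if $\HR_j(S,w)$ holds for the
cuts $S$ which are $j$-adapted to $w$. It is \emph{Lefschetz} if $w+t$
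is $j$-good for all $t\in\R$ and all $j$.
\end{Definition}

The following theorem, proved in Sections \ref{sec:wall} and
\ref{sec:proofs}, is the algebraic core of the paper.

\begin{Theorem}
\label{thm:formal}
For every $S^1$-space $M$, the following assertions hold.
\begin{itemize}
\item[(i)] Let $w\in\CK$. If the forms $Q_j^{w+t}$ are non-degenerate
for all $t$ and $j$, then $w$ is Lefschetz.
\item[(ii)] If one element of $\CK$ is Lefschetz, then all elements of
$\CK$ are.
\item[(iii)] If $w\in\CK$ is Lefschetz, then its class in $H^2(M)$
satisfies the Hodge--Riemann relations on $M$.
\end{itemize}
\end{Theorem}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:C} and of
Corollary \ref{cor:D}]
For any $S^1$-space and $\min\mu<t<\max\mu$, the cut $S_t$ is
$j$-adapted to $t-\mu$ for all $j$. By Theorem \ref{thm:quotient},
$A_j^{S_t}=IH^{2j}(M_t)$ and
$Q_j^{t-\mu}(a,b)=\int[\omega_t]^m ab$. Thus $M_t$ has the hard
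Lefschetz property exactly when all forms $Q_j^{t-\mu}$ are
non-degenerate. By Lemma \ref{lem:prim} and Poincar\'e duality, it
satisfies the Hodge--Riemann relations when $t-\mu$ is $j$-good for all
$j$. For the remaining values of $t$, the adapted cut is $\emptyset$ or
$F$.

In the setting of Theorem \ref{thm:C}, identify the data of $M$ and
$M'$ as in Remark \ref{rmk:data}. By (i), the function $-\mu'$ is
Lefschetz. By (ii), so is every element of $\CK$, including $-\mu$.
This gives the Hodge--Riemann relations for all $M_t$, and (iii) gives
them on $M$ for every admissible class. Theorem \ref{thm:C} follows.
Combining this argument with Theorem \ref{thm:kahler}, we obtain
Theorem \ref{thm:A} and Corollary \ref{cor:D}.
\end{proof}

\section{Wall-crossing}
\label{sec:wall}
The dimension of $A_j^S$ jumps when a $j$-low or $j$-high point enters
$S$. We show here that these jumps can be ignored, so that locally all
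forms may be regarded as defined on one vector space.

\begin{Lemma}
\label{lem:wall}
Let $S$ and $S'=S\sqcup\{x\}$ be cuts and let $w\in V_1$. The
conditions $\HR_j(S,w)$ and $\HR_j(S',w)$ are equivalent in each of the
following cases: $x$ is $j$-low and $w(x)>0$; $x$ is $j$-high and
$w(x)<0$; $m=0$.
\end{Lemma}

\begin{proof}
Regard the two forms as forms on $V_j$. Then $\HR_j(S,w)$ says that
$Q_j^S$ has rank $\dim A_j^S$ and signature $\sigma_j(S)$. The
difference $Q_j^{S'}-Q_j^S$ is $w(x)^mf(x)g(x)/e(x)$, and so the forms
agree on $U=\{f\in V_j\mid f(x)=0\}$.

Let $x$ be $j$-low. Then $V_j=U\oplus\R\alpha_x$ and $\alpha_x$ lies in
the kernel of $Q_j^S$. Hence $Q_j^{S'}$ is the orthogonal sum of
$Q_j^S|_U$ and the one-dimensional form $w(x)^m/e(x)$, of sign
$(-1)^{\lambda(x)}$. In passing from $S$ to $S'$, the rank increases by
one and the signature changes by $(-1)^{\lambda(x)}$. The same is true
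of $\dim A_j$ and $\sigma_j$, because $p_{\lambda(x)}$ increases by
one.

Let $x$ be $j$-high. Then $V_j=U\oplus\R\beta_x$ and $\beta_x$ lies in
the kernel of $Q_j^{S'}$. Hence $Q_j^S$ is the orthogonal sum of
$Q_j^{S'}|_U$ and the form $-w(x)^m/e(x)$, whose sign is
$(-1)^{1+m+\lambda(x)}=(-1)^{n-\lambda(x)}$. This agrees with
$p_{n-\lambda(x)}(S)=p_{n-\lambda(x)}(S')+1$.

When $m=0$, every point is $j$-low or $j$-high, and the sign of $w(x)$
plays no role in these two arguments.
\end{proof}

Every cut can be built from $\emptyset$ through cuts by adding one
point at a time. Hence $\HR_j$ always holds when $m=0$.

Fix $w\in\CK$ and $j$. Let $\CU\subset\CK$ be the neighborhood of $w$
formed by the functions $v$ which have the same sign as $w$ at all
points where $w\neq0$. For $v\in\CU$, set
\begin{equation}
\label{eq:Sv}
S(v)=\{w>0\}\cup\{x\mid w(x)=0,\ x\text{ is $j$-high}\}
\cup\{x\mid w(x)=0,\ x\text{ is $j$-middle},\ v(x)>0\}.
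\end{equation}
This cut is $j$-adapted to $w$. In particular, the spaces
$A_{j-1}^{S(v)}$ and $A_j^{S(v)}$ and the numbers $\sigma_{j-1}(S(v))$
and $\sigma_j(S(v))$ do not depend on $v$. The forms
$Q_{j-1}^{S(v),v}$ and $Q_j^{S(v),v}$ are continuous in $v$, since a
$j$-middle zero $x$ of $w$ contributes to them through a positive power
of $\max\{v(x),0\}$.

\begin{Lemma}
\label{lem:local}
A function $v\in\CU$ is $j$-good if and only if $\HR_j(S(v),v)$ holds.
If $m\geq2$ and $v$ has no $j$-middle zeros, then $v$ is $(j+1)$-good
if and only if $\HR_{j+1}(S(v),v)$ holds.
\end{Lemma}

\begin{proof}
One point at a time, add to $S(v)$ the $j$-low zeros of $w$ at which
$v>0$, and remove the $j$-high zeros of $w$ at which $v<0$. All
intermediate sets lie between $\{w>0\}$ and $\{w\geq0\}$ and hence are
cuts. A $j$-low point is $(j+1)$-low, and a $j$-high point is
$(j+1)$-high. Thus, by Lemma \ref{lem:wall}, these moves affect neither
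$\HR_j(\cdot,v)$ nor $\HR_{j+1}(\cdot,v)$. The resulting cut is
$j$-adapted to $v$, and it is also $(j+1)$-adapted when $v$ has no
$j$-middle zeros.
\end{proof}

The signature is locally constant among non-degenerate forms. Hence
Lemma \ref{lem:local} has the following consequence.

\begin{Corollary}
\label{cor:open}
Assume that $Q_j^w$ is non-degenerate. Then a function $v$ sufficiently
close to $w$ is $j$-good if and only if $w$ is $j$-good. In particular,
the $j$-good functions form an open subset of $\CK$. \qed
\end{Corollary}

\begin{proof}[Proof of Theorem \ref{thm:formal}\,(i)]
By Corollary \ref{cor:open}, the set of $t\in\R$ for which $w+t$ is
$j$-good is open and closed. It contains all $t$ with $w+t<0$.
\end{proof}

\section{The determinant of the Lefschetz form}
We call a basis $a_k$ \emph{orthonormal} for a non-degenerate form if
its Gram matrix is diagonal with entries $\eps_k=\pm1$. For a cut $S$
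and $v\in V_1$, set
\[
\Phi_S(t)=\log\big|\det Q_j^{S,v+t}\big|,
\]
where the determinant is taken in a fixed basis of $A_j^S$. When
$Q=Q_j^{S,v}$ is non-degenerate, define a $Q$-self-adjoint operator
$\theta$ on $A_j^S$ by
\[
Q(\theta f,g)=\sum_{x\in S}\frac{v(x)^{m-1}f(x)g(x)}{e(x)} .
\]
Here $m\geq1$. The derivative of $Q_j^{S,v+t}$ at $t=0$ is
$Q'=mQ(\theta\,\cdot,\cdot)$, and so $\Phi_S'(0)=m\tr\theta$.

\begin{Proposition}
\label{prop:det}
Let $m\geq1$ and assume $\HR_{j-1}(S,v)$ and $\HR_j(S,v)$. Let $a_k$ be
an orthonormal basis of $A_{j-1}^S$ with signs $\eps_k$.
\begin{itemize}
\item[(a)] If $m\geq2$, assume also $\HR_{j+1}(S,v)$. Then
$\Phi_S''(0)\leq-m\tr\theta^2$, and
\begin{equation}
\label{eq:trace}
\tr\theta^2\geq 2\sum_k\eps_kQ(ua_k,ua_k)
-\sum_{k,l}\eps_k\eps_l\,Q(ua_k,va_l)^2 .
\end{equation}
\item[(b)] Let $m=1$, and let $x$ be a $j$-middle zero of $v$ such that
$S'=S\sqcup\{x\}$ is a cut. Then $\Phi_{S'}'(0)\leq\Phi_S'(0)$.
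\end{itemize}
\end{Proposition}

The essential feature of \eqref{eq:trace} is that its right-hand side
does not involve the inverse of $Q$.

\begin{proof}
By Lemma \ref{lem:prim}, the vectors $va_k$ together with an
orthonormal basis $r_l$ of $P_j$ form an orthonormal basis of $A_j$, in
which all $r_l$ have sign $(-1)^j$. By the definition of $\theta$,
\begin{equation}
\label{eq:theta}
\theta(va)=ua\quad\text{for all }a\in A_{j-1}.
\end{equation}

(a) We have $\Phi_S''(0)=\tr(Q^{-1}Q'')-m^2\tr\theta^2$. For $m=1$,
$Q''=0$ and the first inequality is an equality. Let $m\geq2$. For
$f,g\in A_j$,
\[
Q_{j+1}(uf,vg)=Q(\theta f,g)=Q_{j+1}(v\,\theta f,vg).
\]
Hence $\pi f:=uf-v\,\theta f$ lies in $P_{j+1}$, and
\[
Q''(f,g)=m(m-1)\,Q_{j+1}(uf,ug)
=m(m-1)\big(Q_{j+1}(\pi f,\pi g)+Q(\theta f,\theta g)\big).
\]
By \eqref{eq:theta}, $\pi$ vanishes on $vA_{j-1}$. Taking the trace in
our basis, we get
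\[
\Phi_S''(0)=m(m-1)\sum_l(-1)^jQ_{j+1}(\pi r_l,\pi r_l)-m\tr\theta^2 .
\]
The sum is non-positive by Lemma \ref{lem:prim} in degree $j+1$. This
proves the first inequality.

To prove \eqref{eq:trace}, denote the whole basis by $b_i$ and its
signs by $\eps_i$. Then
\[
\tr\theta^2=\sum_{i,i'}\eps_i\eps_{i'}\,Q(\theta b_i,b_{i'})^2 .
\]
The terms with both vectors in $P_j$ are non-negative. By symmetry, the
other terms add up to twice the sum of those with $b_i\in vA_{j-1}$,
minus the sum of those with both vectors in $vA_{j-1}$. By
\eqref{eq:theta} and the identity $\sum_i\eps_iQ(f,b_i)^2=Q(f,f)$, this
is the right-hand side of \eqref{eq:trace}.

(b) Here $n=2j+2$ and $\lambda(x)=j+1$. We have $N_j^S=N_j^{S'}$, and
the two forms agree at $t=0$. The functions $\alpha_y$ in our basis of
this space vanish on $S'$, and the functions $\beta_y$ are supported in
$S$. Hence evaluation at $x$ descends to $A_j$, and there is
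$r\in A_j$ with $Q(r,f)=f(x)$ for all $f$. The derivatives of the two
forms differ by $f(x)g(x)/e(x)$. Therefore,
\[
\Phi'_{S'}(0)-\Phi'_S(0)=Q(r,r)/e(x).
\]
Since $v(x)=0$, the vector $r$ is orthogonal to $vA_{j-1}$, and so
$(-1)^jQ(r,r)\geq0$. As $e(x)$ has sign $(-1)^{j+1}$, the difference is
non-positive.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
We have seen in Section \ref{sec:formal} that $-\mu$ is Lefschetz. Take
$j=0$ and $m=n-1$. Up to an additive constant,
$\Phi(t)=\log\vol(M_t)$ is the logarithm of $Q_0^{t-\mu}(1,1)$. The
operator $\theta$ is now a scalar, and part (a) gives
$\Phi''\leq-(\Phi')^2/m$ at regular values. At a critical value,
$\Phi'$ is continuous if $m\geq2$, and it can only jump down if $m=1$
by part (b). Hence $\exp(\Phi/m)$ is concave.
\end{proof}

\section{Proof of parts (ii) and (iii) of Theorem \ref{thm:formal}}
\label{sec:proofs}
Both proofs use the following observation. For a compact family of
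non-degenerate forms on a fixed vector space, one can choose uniformly
bounded orthonormal bases. To do so, fix a Euclidean structure and
rescale the eigenvectors.

\subsection{Proof of part (ii)}
The set of Lefschetz functions is open in $\CK$ by Corollary
\ref{cor:open}. Indeed, locally in $w$, only a compact range of $t$
needs to be considered, since outside this range the adapted cut is
$\emptyset$ or $F$. As $\CK$ is convex, it suffices to show that the
set is also closed in $\CK$.

Let $w_\nu\to w\in\CK$, where all $w_\nu$ are Lefschetz. We show by
induction on $j$ that $w+t$ is $j$-good for all $t$. We may assume that
$m\geq1$. Suppose that the assertion holds for $j-1$ and fails for $j$.
The set of $t$ for which $w+t$ is not $j$-good is compact. Adding a
constant to $w$ and to all $w_\nu$, we may assume that its minimum is
$0$. By Corollary \ref{cor:open}, the form $Q_j^w$ is then degenerate.
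We will reach a contradiction by bounding its determinant from below.

\smallskip\noindent\emph{Step 1: The set-up.}
Define $S(v)$ by \eqref{eq:Sv}. Since $w$ is $(j-1)$-good, there is a
compact neighborhood $\CU_0\subset\CU$ of $w$ on which
$\HR_{j-1}(S(v),v)$ holds. Fix $\delta>0$ so small that, after
discarding finitely many $\nu$, we have $w_\nu+t\in\CU_0$ for
$|t|\leq2\delta$. We may also assume that $|w_\nu-w|<\delta$ on $F$. In
a fixed basis of $A_j^{S(v)}$, set
\[
\Delta(v)=\det Q_j^{S(v),v}
\quad\text{and}\quad
\Phi_\nu(t)=\log|\Delta(w_\nu+t)| .
\]
The function $\Delta$ is continuous and $\Delta(w)=0$. By Lemma
\ref{lem:local}, $\Delta(w-\delta)\neq0$, and $\HR_j(S(v),v)$ holds for
all $v=w_\nu+t$ with $|t|\leq2\delta$. Thus $\Phi_\nu$ is continuous on
$[-2\delta,2\delta]$. It is smooth except at the finitely many $t$ for
which $w_\nu+t$ has a $j$-middle zero.

\smallskip\noindent\emph{Step 2: There is a constant $C\geq0$,
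independent of $\nu$, such that $\Phi_\nu'(t)-Ct$ is non-increasing.}
Suppose that $v=w_\nu+t$ has no $j$-middle zeros. If $m\geq2$, then
$\HR_{j+1}(S(v),v)$ holds by Lemma \ref{lem:local}. Hence Proposition
\ref{prop:det}\,(a) applies. The bases $a_k$ can be chosen uniformly
bounded for $v\in\CU_0$, and then the right-hand side of
\eqref{eq:trace} is uniformly bounded. Therefore, $\Phi_\nu''(t)\leq C$.

As $t$ increases through an exceptional value, the $j$-middle zeros of
$w_\nu+t$ are added to the cut. If $m\geq2$, then $\Phi_\nu'$ is
continuous there. If $m=1$, we add these points one at a time and apply
Proposition \ref{prop:det}\,(b). It shows that $\Phi'_\nu$ can only
jump down.

\smallskip\noindent\emph{Step 3: The lower bound.}
For $t\in[\delta,2\delta]$, the cut $S(w_\nu+t)$ is constant. On this
interval, $\Delta(w_\nu+t)$ is a non-zero polynomial in $t$ of degree
at most $D=m\dim A_j$. Divide the interval into $D+1$ equal parts. The
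interior of one of them contains the real part of no root of this
polynomial. Its midpoint $s_\nu$ is at distance at least
$\delta/(2D+2)$ from all roots, and so
\[
|\Phi_\nu'(s_\nu)|\leq 2D(D+1)/\delta .
\]
By Step 2, we have $\Phi_\nu'\geq-K$ on $[-\delta,0]$, where
$K=2D(D+1)/\delta+3C\delta$. Hence
\[
|\Delta(w_\nu)|\geq \exp(-K\delta)\,|\Delta(w_\nu-\delta)| .
\]
Passing to the limit, we obtain
$|\Delta(w)|\geq\exp(-K\delta)\,|\Delta(w-\delta)|>0$, a contradiction.
\qed

\subsection{Proof of part (iii)}
We realize $M$ as a formal quotient of $\hat M=M\times S^2$ with the
diagonal action, and mark all objects associated with $\hat M$ by a
hat. The fixed point set is $F\times\{0,1\}$, with
$\hat\lambda(x,i)=\lambda(x)+i$ and $\hat e(x,0)=e(x)$. By the
K\"unneth formula,
\[
\hat V_j=\{(f_0,f_1)\in V_j\oplus V_j\mid f_1-f_0\in V_{j-1}\},
\]
and the canonical classes are $(\alpha_x,\alpha_x)$ and $(0,\alpha_x)$.

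Adding a constant, we may assume that $w>0$. Fix $R>\max w$. Then
$\hat w=(w,w-R)$ is admissible, and its adapted cut is $F\times\{0\}$.
For this cut, $\hat N_j=V_{j-1}\oplus V_{j-1}$ and hence
$\hat A_j=H^{2j}(M)$ for $2j\leq n$. By (E2), the form $\hat Q_j$ is
$\int_M[w]^{n-2j}ab$. By Lemma \ref{lem:prim}, it is enough to prove
that $\hat w+t$ is $j$-good for all $t\leq0$ and $2j\leq n$. For such
$t$, the adapted cuts lie in $F\times\{0\}$, and we identify them with
subsets of $F$.

We argue by induction on $j$. The case $2j=n$ is automatic, so let
$2j\leq n-1$. Suppose that the assertion fails for $j$, and let
$t_0\leq0$ be the smallest value for which $\hat w+t_0$ is not
$j$-good. Its form in degree $j$ is degenerate by Corollary
\ref{cor:open}. For $t<t_0$ close to $t_0$, the cut \eqref{eq:Sv} on
$\hat M$ is
\[
S=\{w+t_0>0\}\cup\{x\in F\mid w(x)+t_0=0,\ \lambda(x)\geq n+1-j\}.
\]
Set $v=w+t$, $\hat v=\hat w+t$, $Q=Q_j^{S,v}$ and
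$\hat Q=\hat Q_j^{S,\hat v}$. We evaluate $Q$ on $\hat A_j^S$ through
the map $(f_0,f_1)\mapsto f_0$. Then $d\hat Q/dt=(n-2j)\,Q$. For such
$t$ we have the following.
\begin{itemize}
\item On $\hat M$, the condition $\HR_j(S,\hat v)$ holds by Lemma
\ref{lem:local}. The condition $\HR_{j-1}(S,\hat v)$ holds at $t_0$ by
induction, and hence nearby.
\item On $M$, the condition $\HR_j(S,v)$ holds by Lemma
\ref{lem:wall}, because $S$ differs from $\{v>0\}$ by $j$-high points
at which $v<0$. The cut $S$ is $(j-1)$-adapted to $w+t_0$, and so
$\HR_{j-1}(S,v)$ holds at $t_0$ and nearby.
\end{itemize}

Choose orthonormal bases $a_k$ of $A_{j-1}^S$ and $\hat a_i$ of
$\hat A_{j-1}^S$ which stay bounded as $t\to t_0$, and denote the signs
of the latter by $\hat\eps_i$. Represent $a_k$ by bounded elements of
$V_{j-1}$, and let $c_k\in\hat A_j^S$ be the class of $(a_k,a_k)$. Let
$r_l$ be an orthonormal basis of $\hat P_j$. Then
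\begin{equation}
\label{eq:first}
\frac{1}{n-2j}\,\frac{d}{dt}\log|\det\hat Q|
=\sum_i\hat\eps_i\,Q(\hat v\hat a_i,\hat v\hat a_i)
+\sum_l(-1)^jQ(r_l,r_l).
\end{equation}
The first sum is bounded. To estimate the second, decompose the image
of $r_l$ in $A_j=vA_{j-1}\oplus P_j$. Since $(-1)^jQ$ is positive on
$P_j$,
\[
(-1)^jQ(r_l,r_l)\geq-\sum_kQ(r_l,va_k)^2=-\sum_k\hat Q(r_l,c_k)^2 .
\]
Moreover, for every $k$, the quantity
\[
\sum_l\hat Q(r_l,c_k)^2
=(-1)^j\Big(\hat Q(c_k,c_k)
-\sum_i\hat\eps_i\,\hat Q(c_k,\hat v\hat a_i)^2\Big)
\]
is bounded as $t\to t_0$. Hence \eqref{eq:first} is bounded from below,
and $\det\hat Q$ does not tend to zero as $t$ increases to $t_0$. This
contradicts the degeneracy at $t_0$, and Theorem \ref{thm:formal} is
proved. \qed

\end{document}
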